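# A telescoping proof of the Ding–Khoroshkin–Pakuliak equations for the universal R-matrix of $U_q(\widehat{\mathfrak{sl}}_2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Khoroshkin and Pakuliak showed that the two triangular factors of the universal R-matrix of $U_q(\widehat{\mathfrak{sl}}_2)$ satisfy linear differential equations whose coefficients are integrals of screened half-currents. They deduced integral formulas for these factors. We give a short, elementary proof of both results for every $q$ that is not a root of unity. Consecutive tails of a Drinfeld current $q^2$-commute, so each $q$-exponential in the R-matrix splits into four. The Leibniz rule then makes the derivative of the product telescope.

## 1. The theorem

Let $q\in\mathbb C^\times$ not be a root of unity. Put
$$t=q^2,\qquad \kappa=q^{-1}-q,\qquad [n]=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad (n)_t=\frac{1-t^n}{1-t},\qquad \exp_t(u)=\sum_{n\ge0}\frac{u^n}{(n)_t!}.$$
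Note that $1-t^{\pm n}=\pm q^{\pm n}\kappa[n]$.

Let $e_n,f_n$ $(n\in\mathbb Z)$ and $k^{\pm1}$ be the usual Drinfeld generators in $U=U_q(\widehat{\mathfrak{sl}}_2)$. The central charge is arbitrary. We have $ke_nk^{-1}=te_n$ and $kf_nk^{-1}=t^{-1}f_n$. The currents $e(z)=\sum e_nz^{-n}$ and $f(z)=\sum f_nz^{-n}$ satisfy
$$(z-tw)e(z)e(w)=(tz-w)e(w)e(z),\qquad (tz-w)f(z)f(w)=(z-tw)f(w)f(z).$$
With $[x,y]_t=xy-tyx$, these relations read
$$[e_{m+1},e_n]_t=-[e_{n+1},e_m]_t,\qquad [f_{-m-1},f_{-n}]_t=-[f_{-n-1},f_{-m}]_t. \tag{1}$$
No other relations of $U$ will be used.

**The factors.** Set $G_r=\exp_t(\kappa\tau\,f_{-r}\otimes e_r)$ for $r\in\mathbb Z$, and
$$\mathcal R_{+,-}(\tau)=\cdots G_{-3}G_{-2}G_{-1},\qquad \mathcal R_{-,+}(\tau)=G_0G_1G_2\cdots. \tag{2}$$
At $\tau=1$ these are the triangular factors in the Khoroshkin–Tolstoy formula $\mathcal R=\mathcal R_{-,+}^{21}\,\mathcal K\,\mathcal R_{+,-}$ for the universal R-matrix, where $\mathcal K$ is the Cartan factor ([TK]; see [DKP, (4.1)]). The variable $\tau$ counts the number of $f$'s, as in [DKP, §2.2]. Formula (2) serves only to define the objects of the theorem. We use no property of $\mathcal R$.

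**The coefficients.** The half-currents are
$$e_+(z)=\sum_{n\ge0}e_nz^{-n},\quad e_-(z)=-\sum_{n<0}e_nz^{-n},\quad f_+(z)=\sum_{n>0}f_nz^{-n},\quad f_-(z)=-\sum_{n\le0}f_nz^{-n}.$$
The screening operators are
$$S_e(x)=e_0x-kxk^{-1}e_0,\qquad S_f(x)=xf_0-f_0kxk^{-1}.$$
Write $\mathrm{CT}$ for the formal integral $\oint\frac{dz}{2\pi iz}$, that is, the constant term in $z$. Define $I_{\pm,\mp}(\tau)=\sum_{n\ge1}I^{(n)}_{\pm,\mp}\tau^n$ by
$$I^{(n)}_{\pm,\mp}=\frac{(-1)^n\kappa}{[n]!\,[n-1]!}\ \mathrm{CT}\Big(S_f^{n-1}(f_\pm(z))\otimes S_e^{n-1}(e_\mp(z))\Big). \tag{3}$$

**Infinite sums and products.** Grade $U$ by $\deg e_n=\deg f_n=n$, and grade $U\otimes U=\bigoplus_N W_N$ by $\deg(x\otimes y)=\deg y-\deg x$. For a sign $\varepsilon=\pm$, we treat $\mathcal R_{-\varepsilon,\varepsilon}$ and $I_{-\varepsilon,\varepsilon}$ in the algebra
$$\mathcal W_\varepsilon=\Big(\prod_{N\ge0}W_{\varepsilon N}[z,z^{-1}]\Big)[[\tau]].$$
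Limits are taken degree by degree. In each degree and each order in $\tau$, the identities of the theorem are thus finite identities in $U\otimes U$. The map $\mathrm{CT}$ commutes with left and right multiplication by elements independent of $z$.

**Theorem** ([DKP, Theorems 1 and 2]).

**(a)** *The factors satisfy*
$$\tau\frac{d\mathcal R_{+,-}}{d\tau}=\mathcal R_{+,-}\,I_{+,-},\qquad \tau\frac{d\mathcal R_{-,+}}{d\tau}=I_{-,+}\,\mathcal R_{-,+}.$$

**(b)** *They are the only power series solutions equal to $1$ at $\tau=0$. For $n\ge1$, their coefficients of $\tau^n$ are*
$$\mathcal R^{(n)}_{\pm,\mp}=(-1)^n\sum_{m=1}^n\ \sum_{\substack{j_1+\dots+j_m=n\\ j_i\ge1}}C_\pm(j_1,\dots,j_m)\ \mathrm{CT}_{z_1,\dots,z_m}\prod_{i=1}^m\Big(S_f^{j_i-1}(f_\pm(z_i))\otimes S_e^{j_i-1}(e_\mp(z_i))\Big).$$
*Here the product is ordered from left to right,*
$$C_+(j_1,\dots,j_m)=\frac{\kappa^m}{j_1(j_1+j_2)\cdots(j_1+\dots+j_m)}\prod_{i=1}^m\frac1{[j_i]!\,[j_i-1]!},$$
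*and $C_-(j_1,\dots,j_m)=C_+(j_m,\dots,j_1)$.*

Two misprints in [DKP] have been corrected in this statement; see §4.

## 2. Previous proofs and what is new

The proof in [DKP, §§3–4] has three main ingredients.

1. A contour-integral presentation of the R-matrix for the Drinfeld coproduct, together with a differential equation for it. These come from [DK] and [DKP2], and rest on analytic continuation and residue calculus in highest weight modules.
2. The projections onto coideal subalgebras developed by Enriquez, Felder and Rubtsov (see [EF]).
3. Composed currents, defined by iterated residues, and the calculation of their projections.

Section 5 and the Appendix of [DKP] describe a second route, through the Hopf pairing and dual bases. It leads to a partition identity, which Okounkov proved from the Cauchy identity and the specialization formula for Macdonald polynomials.

The projection method was developed further in [EKP] and [KP]. Recently Zhang [Z] found conjugation formulas for the triangular factors in all untwisted types, when one tensor factor is evaluated in a finite-dimensional representation. That is a different statement, and he refers to [DKP] for the integral formulas. I know of no proof of the theorem other than those in [DKP].

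**What is new here is the proof.** It uses none of the ingredients above. Its main point is the local identity (7), which describes the derivative of a single factor $G_r$. Summing it gives a differential equation (8) for every finite segment of either product in (2), and part (a) is the limiting case. To my knowledge (7) and (8) are also new.

The elementary tools have precedents. Identity (4) is due to Schützenberger [S]; see also [K]. Faddeev [F] used it to split the $q$-exponential in the R-matrix of $U_q(\mathfrak{sl}_2)$ into four factors over a quantum torus. We apply the same splitting to tails of currents. Lemma 2 rewrites a known quadratic relation for half-currents, and the formulas in Step 4 appear in [DKP, §§2.2, 4.4]. All of these are proved below.

## 3. Proof

A dot denotes the derivation $\tau\,d/d\tau$. For $x$ independent of $\tau$, put
$$E(x)=\exp_t(\kappa\tau x),\qquad L(x)=\sum_{n\ge1}\frac{\kappa^{2n-1}}{[n]}\,\tau^nx^n.$$
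We need two classical facts:
$$E(x+y)=E(x)E(y)\quad\text{if } yx=txy, \tag{4}$$
$$\dot E(x)=L(x)E(x)=E(x)L(x). \tag{5}$$
Identity (4) is the $q$-binomial formula $(x+y)^n=\sum_j\frac{(n)_t!}{(j)_t!\,(n-j)_t!}x^jy^{n-j}$, which follows by induction on $n$. For (5), take logarithms in $\exp_t(tu)=(1-(1-t)u)\exp_t(u)$. This gives
$$\log\exp_t(u)=\sum_{n\ge1}\frac{(1-t)^n}{n(1-t^n)}u^n=\sum_{n\ge1}\frac{\kappa^{n-1}}{n[n]}u^n.$$
Now put $u=\kappa\tau x$ and differentiate.

### Step 1. An identity for $q$-exponentials

**Lemma 1.** *Let $A,A',B,B'$ be elements of a $\mathbb C$-algebra with $A'A=tAA'$ and $B'B=tBB'$. Suppose that $A$ and $A'$ commute with $B$ and $B'$. Put $a=A-A'$, $b=B-B'$ and $G=E(ab)$. Then*
$$L(AB)\,G-G\,L(A'B')=L(Ab)\,G-G\,L(-aB'). \tag{6}$$

*Proof.* Put
$$P=E(AB),\qquad Q=E(-AB'),\qquad M=E(-A'B),\qquad T=E(A'B').$$
Four applications of (4) give
$$G=E(Ab)E(-A'b),\qquad E(Ab)=PQ,\qquad E(-A'b)=MT,\qquad E(-aB')=QT.$$
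The elements $AB'$ and $A'B$ commute, since their product in either order is $tAA'BB'$. Hence $M$ commutes with $Q$ and $\dot Q$, and
$$G=(PQ)MT=PM(QT).$$
Applying (5) to $PQ$ and to $QT$, we get
$$L(Ab)\,G=(\dot PQ+P\dot Q)MT,\qquad G\,L(-aB')=PM(\dot QT+Q\dot T).$$
In the difference the terms containing $\dot Q$ cancel. What remains is $\dot PQMT-PQM\dot T$, which equals $L(AB)G-GL(A'B')$ by (5). ∎

### Step 2. Consecutive tails $t$-commute

Fix a sign $\varepsilon$. For $r\in\mathbb Z$, let $D_r=\{n:n\ge r\}$ if $\varepsilon=+$, and $D_r=\{n:n<r\}$ if $\varepsilon=-$. Define the one-sided Laurent series
$$X_r=\varepsilon\sum_{n\in D_r}e_nz^{-n},\qquad Y_r=\varepsilon\sum_{n\in D_r}f_{-n}z^{n}.$$
For either sign,
$$X_r-X_{r+1}=e_rz^{-r},\qquad Y_r-Y_{r+1}=f_{-r}z^r,\qquad X_0=e_\varepsilon(z),\qquad Y_0=-f_{-\varepsilon}(z).$$

**Lemma 2.** *We have $X_{r+1}X_r=tX_rX_{r+1}$ and $Y_{r+1}Y_r=tY_rY_{r+1}$.*

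*Proof.* Since $D_{r+1}=D_r+1$,
$$[X_{r+1},X_r]_t=\sum_{m,n\in D_r}[e_{m+1},e_n]_t\,z^{-m-n-1},\qquad [Y_{r+1},Y_r]_t=\sum_{m,n\in D_r}[f_{-m-1},f_{-n}]_t\,z^{m+n+1}.$$
Each power of $z$ occurs finitely often. By (1) the summands are antisymmetric in $m,n$, so both sums vanish. ∎

### Step 3. Telescoping

For $\varepsilon r\ge0$, put $J_r=\mathrm{CT}\,L(Y_r\otimes X_r)\in\mathcal W_\varepsilon$. We claim that
$$\boxed{\ \varepsilon\,\dot G_r=J_rG_r-G_rJ_{r+1}\ } \tag{7}$$
for $r\ge0$ if $\varepsilon=+$, and for $r\le-1$ if $\varepsilon=-$.

By Lemma 2 we may apply Lemma 1 to
$$A=Y_r\otimes1,\qquad A'=Y_{r+1}\otimes1,\qquad B=1\otimes X_r,\qquad B'=1\otimes X_{r+1}.$$
Then $ab=f_{-r}\otimes e_r$, so $G=G_r$, which does not depend on $z$. The constant term of the left side of (6) is therefore $J_rG_r-G_rJ_{r+1}$.

The arguments of $L$ on the right side of (6) are
$$\begin{aligned}
\varepsilon=+:&\qquad Ab=\sum_{j\ge0}(f_{-r-j}\otimes e_r)\,z^{j}, &\quad -aB'&=-\sum_{j\ge1}(f_{-r}\otimes e_{r+j})\,z^{-j};\\
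\varepsilon=-:&\qquad Ab=-\sum_{j\ge1}(f_{-r+j}\otimes e_r)\,z^{-j}, &\quad -aB'&=\sum_{j\ge0}(f_{-r}\otimes e_{r-j})\,z^{j}.
\end{aligned}$$
Each is a power series in $z$ alone or in $z^{-1}$ alone. For such a series $x$ we have $\mathrm{CT}(x^n)=(\mathrm{CT}\,x)^n$, and hence $\mathrm{CT}\,L(x)=L(\mathrm{CT}\,x)$. Since $L(0)=0$, the constant term of the right side of (6) is $L(ab)G_r$ if $\varepsilon=+$, and $-G_rL(ab)$ if $\varepsilon=-$. By (5) this is $\varepsilon\dot G_r$, which proves (7).

Now let $r<s$ with $\varepsilon r,\varepsilon s\ge0$, and put $\Pi=G_rG_{r+1}\cdots G_{s-1}$. Differentiate $\Pi$ by the Leibniz rule and insert (7). The sum telescopes to
$$\varepsilon\,\dot\Pi=J_r\,\Pi-\Pi\,J_s. \tag{8}$$
The elements $J_n$ and $G_n-1$ have components only in degrees of absolute value at least $2|n|$, so they tend to $0$ as $\varepsilon n\to\infty$. For $\varepsilon=+$, take $r=0$ and let $s\to\infty$. For $\varepsilon=-$, take $s=0$ and let $r\to-\infty$. We obtain
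$$\dot{\mathcal R}_{-,+}=J_0\,\mathcal R_{-,+}\quad(\varepsilon=+),\qquad\qquad \dot{\mathcal R}_{+,-}=\mathcal R_{+,-}\,J_0\quad(\varepsilon=-). \tag{9}$$

### Step 4. Identifying $J_0$

Write $X=X_0$ and $Y=Y_0$, so that $e_0=X-X_1$ and $f_0=Y-Y_1$. Lemma 2 gives $X_1X^m=t^mX^mX_1$ and $Y_1Y^m=t^mY^mY_1$. Hence
$$\begin{aligned}
S_e(X^m)&=(X-X_1)X^m-t^mX^m(X-X_1)=(1-t^m)X^{m+1},\\
S_f(Y^m)&=Y^m(Y-Y_1)-t^{-m}(Y-Y_1)Y^m=(1-t^{-m})Y^{m+1}.
\end{aligned}$$
We have $(1-t^m)(1-t^{-m})=-\kappa^2[m]^2$ and $f_{-\varepsilon}(z)\otimes e_\varepsilon(z)=-Y\otimes X$. By induction on $n$,
$$S_f^{n-1}(f_{-\varepsilon}(z))\otimes S_e^{n-1}(e_\varepsilon(z))=(-1)^n\kappa^{2n-2}\,([n-1]!)^2\ Y^n\otimes X^n.$$
Substituting in (3) gives
$$I^{(n)}_{-\varepsilon,\varepsilon}=\frac{\kappa^{2n-1}}{[n]}\,\mathrm{CT}(Y^n\otimes X^n).$$
Thus $I_{-\varepsilon,\varepsilon}=J_0$, and (9) is part (a).

### Step 5. Solving the equations

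Comparing coefficients of $\tau^n$ in (a) gives
$$n\,\mathcal R^{(n)}_{+,-}=\sum_{j=1}^n\mathcal R^{(n-j)}_{+,-}\,I^{(j)}_{+,-},\qquad n\,\mathcal R^{(n)}_{-,+}=\sum_{j=1}^nI^{(j)}_{-,+}\,\mathcal R^{(n-j)}_{-,+}.$$
These recursions determine the solutions from $\mathcal R^{(0)}_{\pm,\mp}=1$. Iterating them expresses $\mathcal R^{(n)}_{\pm,\mp}$ as a sum of the products $I^{(j_1)}_{\pm,\mp}\cdots I^{(j_m)}_{\pm,\mp}$ with $j_1+\dots+j_m=n$. The coefficient of such a product is
$$\frac1{j_1(j_1+j_2)\cdots(j_1+\dots+j_m)}\ \text{ in }\mathcal R^{(n)}_{+,-},\qquad \frac1{j_m(j_m+j_{m-1})\cdots(j_m+\dots+j_1)}\ \text{ in }\mathcal R^{(n)}_{-,+}.$$
Inserting (3) gives part (b). ∎

## 4. Comparison with the printed statements

These remarks refer to the arXiv text of [DKP].

1. The operator $S_f$ above is the one defined in [DKP, §4.4]. In §2.2 there, $k$ and $k^{-1}$ are interchanged by a misprint. The description as an adjoint action in that same section agrees with ours.

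2. Theorem 2 of [DKP] has the prefactor $(-2\pi i)^{-n}$ in front of $m$-fold integrals. The solution of the recursion in §4.3 there shows that $(-1)^n(2\pi i)^{-m}$ is meant. This is the normalization in (b).

3. Corollary 1 of [DKP] further asserts that the terms with some $j_i>\ell$ may be dropped on integrable modules of level $\ell$. This is not part of the theorem, and we do not claim it, because it fails as printed. In the basic module of level one, choose a homogeneous $w\ne0$ with $kw=q^{-2}w$. By the representation theory of $U_q(\mathfrak{sl}_2)$, both $v=e_0^2w$ and $f_0^2v$ are nonzero. By Step 4, the degree zero part of $I^{(2)}_{-,+}$ is $\kappa^3[2]^{-1}f_0^2\otimes e_0^2$, which does not annihilate $v\otimes w$. So the term $j_1=2$ of $\mathcal R^{(2)}_{-,+}$ cannot be dropped.
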